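\documentclass[10pt,leqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hmarginratio={1:1},textwidth=15cm,textheight=22cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\mf}[1]{\mathbf{#1}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\osc}{osc}

\title[Uniform bounds via the maximum principle]{H\"older and Lipschitz bounds for strongly competing Schr\"odinger equations with nontrivial grouping via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35B45, 35B65 (Primary), 35B25, 35B50, 35J47}
\keywords{Nonlinear Schr\"odinger systems, strong competition, uniform regularity, two-point maximum principle}

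\begin{document}

\begin{abstract}
We give a short proof of the theorem of Soave, Tavares, Terracini and Zilio that uniformly bounded solutions of
\[
-\Delta u_i=f_{i,\beta}-\beta\sum_{j\neq i}a_{ij}u_i|u_i|^{p-1}|u_j|^{p+1}
\]
are locally bounded in $\Ccal^{0,\alpha}$ for every $\alpha<1$, uniformly in $\beta>0$. The dimension and the exponent $p>0$ are arbitrary, the solutions may change sign, and some $a_{ij}$ may vanish.

The proof uses no blow-up, monotonicity formula or Liouville theorem. Its main step is a maximum principle for the product $|u_i(x)|\,|u_j(y)|$ of two competing components at two different points. The same argument gives the endpoint $\alpha=1$, which those authors left open, and does not require $(a_{ij})$ to be symmetric.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A basic model for densities that repel each other is the stationary Gross--Pitaevskii system
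\begin{equation}\label{GP}
-\Delta u_i+\lambda_iu_i=\mu_iu_i^3-\beta u_i\sum_{j\ne i}a_{ij}u_j^2\quad\text{in }\Omega\subset\R^N,\qquad i=1,\dots,d.
\end{equation}
It describes mixtures of Bose--Einstein condensates, and it is also used to approximate optimal partitions. If $a_{ij}>0$, the supports of $u_i$ and $u_j$ separate as $\beta\to+\infty$. To study this limit one needs a modulus of continuity that is independent of $\beta$. Linear theory does not provide one, because the right-hand side does not stay bounded. Such estimates are usually obtained from blow-up arguments and monotonicity formulae. Here we derive them from the maximum principle.

\subsection{Review of known results}

Uniform H\"older bounds for \eqref{GP} were proved by Caffarelli and Lin \cite{CL} for minimizers, and by Noris, Tavares, Terracini and Verzini \cite{NTTV} for positive solutions. K.~Wang \cite{Wa} gave a local version. Soave, Tavares, Terracini and Zilio \cite{STTZ} then treated possibly sign-changing solutions $\mf u=(u_1,\dots,u_d)$ of
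\begin{equation}\label{system}
-\Delta u_i=f_i-\beta\sum_{j\neq i}a_{ij}u_i|u_i|^{p-1}|u_j|^{p+1},\qquad i=1,\dots,d,
\end{equation}
where $\beta>0$ and $f_i=f_{i,\beta}(x,\mf u)$. Their hypotheses are as follows.
\begin{itemize}
\item[(G)] The set $\{1,\dots,d\}$ is partitioned into groups $I_1,\dots,I_m$. The coefficient $a_{ij}=a_{ji}$ is zero if $i$ and $j$ lie in the same group, and positive otherwise.
\item[(H)] For $p\ge1$, the functions $f_{i,\beta}$ are bounded on compact subsets of $\Omega\times\R^d$, uniformly in $\beta$. For $0<p<1$, one has $|f_{i,\beta}(x,\mf s)|\le C_K\sum_{j\in I_h}|s_j|^p$ whenever $i\in I_h$ and $x\in K\Subset\Omega$.
\end{itemize}

\begin{theoremA}[{\cite[Theorem 1.2]{STTZ}}]
Assume $N\ge1$, $p>0$, \textup{(G)} and \textup{(H)}. If a family $\{\mf u_\beta\}$ of solutions of \eqref{system} is bounded in $L^\infty(\Omega)$, then it is bounded in $\Ccal^{0,\alpha}(\Omega')$ for all $\Omega'\Subset\Omega$ and $\alpha\in(0,1)$.
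\end{theoremA}

The proof in \cite{STTZ} follows the scheme of \cite{NTTV}. One assumes that the H\"older seminorms diverge, rescales, and proves that the rescaled solutions converge, distinguishing several regimes. The possible limits are then excluded by Liouville theorems, based on the Alt--Caffarelli--Friedman formula \cite{ACF} and a perturbed version of it, and by Almgren's frequency formula. Blow-up arguments of this kind remain the method in recent work on related systems \cite{ST,Gi}. Theorem A itself is a main ingredient in the study of dead cores in \cite{TVY}.

For positive solutions of \eqref{GP} with $a_{ij}=a_{ji}>0$, Soave and Zilio \cite{SZ1} obtained uniform Lipschitz bounds, again by blow-up and both monotonicity formulae. See \cite{DT} for variable coefficients, and the introduction of \cite{Zh} for an account of a later blow-up proof under weaker hypotheses. The Lipschitz bound in the setting of Theorem A is listed as an open problem in \cite{STTZ}.

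For the Lotka--Volterra interaction $\beta a_{ij}u_iu_j$ with symmetric coefficients, Wang and Zhang \cite{WZ} proved Lipschitz bounds using Kato's inequality and the maximum principle. In that model a given pair contributes the same term to both of its equations, which is not the case in \eqref{system}. Asymmetric Lotka--Volterra systems are treated in \cite{Zh}, by blow-up and a monotonicity formula.

\subsection{The problem under investigation}

We look for a direct proof of Theorem A. From (G) we keep only the condition
\begin{equation}\label{A}
a_{ij}\ge0,\qquad a_{ij}>0\iff a_{ji}>0.
\end{equation}
From (H) we keep only the boundedness of $x\mapsto f_{i,\beta}(x,\mf u(x))$, so we regard $f_i$ as a given function of $x$. Solutions are understood in the sense of distributions. They are of class $\Ccal^1$ when $\mf u$ and $\mf f$ are bounded.

\begin{theorem}\label{main}
Assume $N\ge1$, $p>0$ and \eqref{A}. There is a constant $C$, depending only on $N$, $d$, $p$ and $(a_{ij})$, with the following property. If $\beta>0$ and $\mf u,\mf f\in L^\infty(B_r(x_0),\R^d)$ satisfy \eqref{system} in $B_r(x_0)$, then
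\begin{equation}\label{grad}
|\nabla u_i(x_0)|\le C\Big(\frac1r\|\mf u\|_{L^\infty(B_r(x_0))}+r\|\mf f\|_{L^\infty(B_r(x_0))}\Big),\qquad i=1,\dots,d.
\end{equation}
In particular Theorem A holds, and it remains true for $\alpha=1$.
\end{theorem}

Since \eqref{grad} is scale invariant, a barrier gives the estimate at the boundary (compare \cite[Theorem 1.3]{STTZ}).

\begin{corollary}\label{boundary}
Assume $N\ge1$, $p>0$ and \eqref{A}. Let $D\subset\R^N$ be open, with $D\cap\partial\Omega$ of class $\Ccal^2$. Let $\mf u_\beta\in\Ccal(D\cap\overline\Omega)$ solve \eqref{system} in $D\cap\Omega$ and vanish on $D\cap\partial\Omega$. If the solutions and the forcing terms are uniformly bounded in $D\cap\Omega$, then $\{\mf u_\beta\}$ is bounded in $\Ccal^{0,1}(\Omega'\cap\overline\Omega)$ for every $\Omega'\Subset D$.
\end{corollary}

We also recover \cite[Theorem 1.5]{STTZ}, without the additional growth condition used there to prove that the limit is Lipschitz continuous.

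\begin{corollary}\label{limit}
In the setting of Theorem A, suppose that $f_{i,\beta}\to f_{i,\infty}$ in $\Ccal_\loc(\Omega\times\R^d)$ as $\beta\to+\infty$. Along a subsequence, $\mf u_\beta$ converges locally uniformly and in $H^1_\loc(\Omega)$ to a locally Lipschitz function $\mf u$. Moreover:
\begin{enumerate}
\item if $a_{ij}>0$, then $u_iu_j\equiv0$ and $\beta|u_{i,\beta}u_{j,\beta}|^{p+1}\to0$ in $L^1_\loc(\Omega)$;
\item if $i\in I_h$, then $-\Delta u_i=f_{i,\infty}(x,\mf u)$ in $\{\sum_{k\in I_h}u_k^2>0\}$.
\end{enumerate}
\end{corollary}

The regularity of the limiting free boundary, which is the other subject of \cite{STTZ}, is not considered here.

The following computation explains why no monotonicity formula is needed. Let $U,V\ge0$ be harmonic where they are positive, and let $\gamma>0$. Suppose that $U(x)V(y)/|x-y|^\gamma$ has a positive local maximum at two points a distance $r>0$ apart. At these points $|\nabla\log U|=|\nabla\log V|=\gamma/r$, and therefore $\Delta\log U=\Delta\log V=-\gamma^2/r^2$. Now move the two points as mirror images of each other, and take the Laplacian of the logarithm of the quotient. This gives
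\[
-\frac{2\gamma^2}{r^2}+\frac{4\gamma}{r^2}\le0,\qquad\text{that is,}\qquad\gamma\ge2.
\]
The threshold $2$ is that of the Friedland--Hayman inequality \cite{FH}, on which the Alt--Caffarelli--Friedman formula rests. Lemma \ref{two-point} below adapts this computation to \eqref{system}. It takes over the role usually played by the formulae of \cite{ACF,CJK}. We are not aware of an earlier occurrence of this lemma.

Several other ingredients are borrowed. Doubling the variables with a concave modulus is the method of Ishii and Lions \cite{IL}. It was used in place of a monotonicity formula in \cite{ATU}, for a two-phase problem involving the infinity Laplacian. The mirror motion is the reflection coupling of Lindvall and Rogers \cite{LR}; see \cite{An} for its use in two-point maximum principles. The function $w$ in Lemma \ref{super} imitates the supersolutions used by Conti, Terracini and Verzini \cite{CTV} for Lotka--Volterra systems. The comparison in Lemma \ref{laplacian} is a version of \cite[Lemma 2.2]{SZ1}. Finally, the bound $\beta u_i^2u_j^2\le C$ for \eqref{GP} was deduced from the Lipschitz estimate in \cite{SZ2}. We prove the corresponding bound first, and the Lipschitz estimate afterwards.

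\subsection{Structure of the paper}

Section \ref{sec:bounds} contains the proofs of Theorem \ref{main} and Corollary \ref{boundary}, and Section \ref{sec:limit} that of Corollary \ref{limit}. The classical facts about the Laplacian that we use are stated in Appendix \ref{app}.

\section{Proof of the uniform bounds}\label{sec:bounds}

We first normalize \eqref{grad}. We may assume $\mf u\not\equiv\mf 0$. Put $\rho=r/3$ and $M=2\|\mf u\|_\infty+\rho^2\|\mf f\|_\infty$. Then $\mf u(x_0+\rho x)/M$ solves \eqref{system} in $B_3$, with forcing term $\rho^2\mf f(x_0+\rho x)/M$ and parameter $\beta\rho^2M^{2p}$. It is therefore enough to prove that $|\nabla u_i(0)|\le C$ when
\[
|u_i|\le\tfrac12,\qquad|f_i|\le1\qquad\text{in }B_3,\qquad i=1,\dots,d.
\]
Until the end of this proof, all constants depend only on $N$, $d$, $p$ and $(a_{ij})$. Define the length $\ell>0$ by
\[
\beta\ell^{2p+2}=1.
\]
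If $\ell>1/6$, then $|\Delta u_i|\le C$, and Lemma \ref{poisson}(b) gives the result. We assume from now on that $\ell\le1/6$. We shall prove that $|\Delta u_i|\le C/\ell$ and $\osc u_i\le C\ell$ in $B_\ell$, and then apply Lemma \ref{poisson}(b) in that ball.

Let $J_i=\{j\neq i:a_{ij}>0\}$. By \eqref{A}, $j\in J_i$ if and only if $i\in J_j$, and we can fix $\Lambda\ge1$ such that $\Lambda^{-1}\le a_{ij}\le\Lambda a_{ji}$ whenever $j\in J_i$. Kato's inequality gives
\begin{equation}\label{kato}
\Delta|u_i|\ge\beta\sum_{j\in J_i}a_{ij}|u_i|^p|u_j|^{p+1}-1\qquad\text{in }B_3.
\end{equation}

To two points $\bar x\ne\bar y$ we associate the unit vector $e=(\bar x-\bar y)/|\bar x-\bar y|$ and the reflection $Rz=z-2(z\cdot e)e$. The distance between $\bar x+z$ and $\bar y+Rz$ is then affine in $z$:
\begin{equation}\label{mirror}
|(\bar x+z)-(\bar y+Rz)|=|\bar x-\bar y|+2z\cdot e\qquad\text{for small }z.
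\end{equation}

\subsection{A two-point estimate}

\begin{lemma}\label{two-point}
Let $U,V:\overline{B_1}\to[0,\frac12]$ be continuous. Suppose that each has bounded Laplacian in the subset of $B_1$ where it is positive, and that
\[
\Delta U\ge\frac\beta\Lambda U^pV^{p+1}-1\quad\text{in }\{U>0\},\qquad
\Delta V\ge\frac\beta\Lambda V^pU^{p+1}-1\quad\text{in }\{V>0\}.
\]
Then, with a constant $L=L(N,p,\Lambda)$,
\[
\sqrt{U(x)V(y)}\le\psi(x,y):=L(|x-y|+\ell)+|x|^2+|y|^2\qquad\text{for all }x,y\in\overline{B_1}.
\]
\end{lemma}

\begin{proof}
Since $p>0$, we can fix $L>2$ so large that
\begin{equation}\label{L}
(L-2)^2>N+3,\qquad\Lambda^{-1}(L/2)^{2p+2}>(L+2)^2+N+1.
\end{equation}
It suffices to prove that
\[
Q(x,y):=\frac{U(x)}{1-U(x)}\cdot\frac{V(y)}{1-V(y)}\cdot\frac1{\psi(x,y)^2}\le1.
\]
(The denominators $1-U$ and $1-V$ will produce the positive terms that absorb the errors.) Suppose that $Q$ attains a maximum larger than $1$ at $(\bar x,\bar y)$. Write $s=U(\bar x)$, $t=V(\bar y)$ and $\bar\psi=\psi(\bar x,\bar y)$. Then $s,t>0$ and
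\begin{equation}\label{size}
\bar\psi<2\sqrt{st}\le s+t\le1.
\end{equation}
In particular $\bar x,\bar y\in B_1$.

Set $X=\log\frac U{1-U}$ near $\bar x$, and $Y=\log\frac V{1-V}$ near $\bar y$. These functions belong to $\Ccal^1\cap W^{2,2}$ there, and the chain rule gives
\begin{equation}\label{chain}
\Delta X=\frac{\Delta U}{U(1-U)}-(1-2U)|\nabla X|^2\ge\frac\beta\Lambda U^{p-1}V^{p+1}-\frac2U-(1-2U)|\nabla X|^2.
\end{equation}
The last expression is continuous near $\bar x$. The symmetric inequality holds for $Y$.

Let $R$ be the reflection in \eqref{mirror} if $\bar x\ne\bar y$, and the identity if $\bar x=\bar y$. In both cases $\phi(z):=\psi(\bar x+z,\bar y+Rz)$ equals $2|z|^2$ plus an affine function near $0$, so $\Delta\phi=4N$. The function
\[
G(z):=\log Q(\bar x+z,\bar y+Rz)=X(\bar x+z)+Y(\bar y+Rz)-2\log\phi(z)
\]
has a local maximum at $0$. Put
\[
\xi=\frac{\bar\psi}2\nabla X(\bar x),\qquad\zeta=\frac{\bar\psi}2R\nabla Y(\bar y),\qquad
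E=\frac\beta\Lambda\big(s^{p-1}V(\bar x)^{p+1}+t^{p-1}U(\bar y)^{p+1}\big)\ge0.
\]
From $\nabla G(0)=0$ we get $\nabla\phi(0)=\xi+\zeta$. We apply Lemma \ref{max} to $G$, using \eqref{chain}, and multiply by $\bar\psi^2$:
\[
0\ge\bar\psi^2E-2\bar\psi^2\Big(\frac1s+\frac1t\Big)-4(1-2s)|\xi|^2-4(1-2t)|\zeta|^2+2|\xi+\zeta|^2-8N\bar\psi.
\]
By \eqref{size}, $\bar\psi^2(1/s+1/t)\le4(s+t)$ and $\bar\psi\le s+t$. Also $4|\xi|^2+4|\zeta|^2-2|\xi+\zeta|^2=2|\xi-\zeta|^2$. Hence
\begin{equation}\label{key}
\tfrac18\bar\psi^2E+s|\xi|^2+t|\zeta|^2\le\tfrac14|\xi-\zeta|^2+(N+1)(s+t).
\end{equation}

\smallskip
\noindent\emph{Case 1: $\bar x\ne\bar y$.} Here $\psi$ is differentiable at $(\bar x,\bar y)$, and $\nabla_xQ=\nabla_yQ=0$ there. Since $Re=-e$, this gives
\[
\xi=\nabla_x\psi=Le+2\bar x,\qquad\zeta=R\nabla_y\psi=Le+2R\bar y.
\]
Thus $|\xi|,|\zeta|\ge L-2$, and $\frac14|\xi-\zeta|^2\le2(|\bar x|^2+|\bar y|^2)\le2\bar\psi\le2(s+t)$. Dividing \eqref{key} by $s+t$, we find $(L-2)^2\le N+3$. This contradicts \eqref{L}.

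\smallskip
\noindent\emph{Case 2: $\bar x=\bar y$.} The function $\psi$ is $(L+2)$-Lipschitz in each variable. By maximality, for $x$ near $\bar x$,
\[
X(x)-X(\bar x)\le2\log\frac{\psi(x,\bar y)}{\bar\psi}\le\frac{2(L+2)}{\bar\psi}|x-\bar x|.
\]
So $|\xi|\le L+2$, and likewise $|\zeta|\le L+2$. The right-hand side of \eqref{key} is therefore at most $(L+2)^2+N+1$. On the other hand, now $V(\bar x)=t$ and $U(\bar y)=s$. Using \eqref{size} and $\bar\psi\ge L\ell$, we obtain
\[
\frac{\bar\psi^2E}8=\frac{\beta\bar\psi^2}{8\Lambda}(st)^p\Big(\frac ts+\frac st\Big)\ge\frac\beta\Lambda\Big(\frac{\bar\psi}2\Big)^{2p+2}\ge\frac1\Lambda\Big(\frac L2\Big)^{2p+2}.
\]
This again contradicts \eqref{L}.
\end{proof}

By \eqref{kato}, the lemma applies to the pair $(|u_i|,|u_j|)$ when $j\in J_i$. It also applies to $(u_i^+,u_i^-)$, because $u_i^+u_i^-\equiv0$. Using it in the unit ball centred at $x$, and setting $C_1=(4L+2)^2$, we get
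\begin{equation}\label{product}
|u_i(x)|\,|u_j(y)|\le C_1\ell^2,\quad u_i^\pm(x)\,u_i^\mp(y)\le C_1\ell^2\qquad\text{for }x\in B_2,\ |x-y|\le3\ell,\ j\in J_i.
\end{equation}
The choice $y=x$ gives in particular
\begin{equation}\label{interaction}
\beta|u_i|^p|u_j|^{p+1}\le C_1^p\ell^{-2}|u_j|\qquad\text{in }B_2,\quad j\in J_i.
\end{equation}

\subsection{The bound on the Laplacian}

We begin with a Harnack inequality at scale $\ell$.

\begin{lemma}\label{harnack}
There is $C_2\ge1$ such that $|u_i(x)|\le C_2(|u_i(y)|+\ell)$ whenever $x,y\in B_{3/2}$ and $|x-y|\le\ell$.
\end{lemma}

\begin{proof}
We may assume $|u_i(x)|>\ell$ and, changing the signs of $u_i$ and $f_i$ if necessary, $u_i(x)>\ell$. By \eqref{product}, in $B_{3\ell}(x)\subset B_2$ we have $u_i^-\le C_1\ell$ and $|u_j|\le C_1\ell$ for all $j\in J_i$. So in this ball $v:=u_i+C_1\ell$ is nonnegative, and $|\Delta v|\le C/\ell$ by \eqref{interaction}. Denote by $(v)_{x,r}$ the mean of $v$ over $B_r(x)$. Since $B_\ell(x)\subset B_{2\ell}(y)\subset B_{3\ell}(x)$, Lemma \ref{poisson}(a) gives
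\[
v(x)\le(v)_{x,\ell}+C\ell\le2^N(v)_{y,2\ell}+C\ell\le2^Nv(y)+C'\ell.\qedhere
\]
\end{proof}

\begin{lemma}\label{laplacian}
We have $|\Delta u_i|\le C/\ell$ in $B_1$.
\end{lemma}

\begin{proof}
Fix $x\in B_1$ and $j\in J_i$, and put $T=\beta a_{ij}|u_i|^p|u_j|^{p+1}$. We must show that $T(x)\le C/\ell$. If $|u_j(x)|\le2C_2\ell$, this follows from \eqref{interaction}. Otherwise, Lemma \ref{harnack} and \eqref{product} give
\[
|u_j|\ge\frac{|u_j(x)|}{2C_2},\qquad|u_i|<C_1\ell\qquad\text{in }\overline{B_\ell(x)}.
\]
The function $y\mapsto|u_i(y)|-C_1|y-x|^2/\ell$ is then negative on $\partial B_\ell(x)$ and nonnegative at $x$. Its maximum over $\overline{B_\ell(x)}$ is thus attained at an interior point $\bar y$, and $|u_i(\bar y)|\ge|u_i(x)|$. By \eqref{kato} and Lemma \ref{max}, $T(\bar y)\le1+2NC_1/\ell$. Hence $T(x)\le(2C_2)^{p+1}T(\bar y)\le C/\ell$.
\end{proof}

\subsection{The bound on the oscillation}

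Fix $i$. By \eqref{kato}, $|u_i|$ is a subsolution. We show that it lies within $C\ell$ of a function that is a supersolution wherever it is positive.

\begin{lemma}\label{super}
The function $w:=\big(|u_i|-\Lambda\sum_{j\in J_i}|u_j|\big)^+$ satisfies
\[
0\le|u_i|-w\le C_3\ell\quad\text{in }B_2,\qquad\Delta w\le\Lambda d\quad\text{in }\{w>0\}.
\]
\end{lemma}

\begin{proof}
By \eqref{product}, $0\le|u_i|-w\le\Lambda\sum_{j\in J_i}\min\{|u_i|,|u_j|\}\le\Lambda d\sqrt{C_1}\,\ell$. In the open set $\{w>0\}$ we have $u_i\ne0$, and $|u_j|\le|u_i|$ for $j\in J_i$. There the equation for $u_i$ and inequality \eqref{kato} for the $u_j$ give
\[
\Delta w\le\Lambda d+\beta\sum_{j\in J_i}|u_i|^p|u_j|^p\big(a_{ij}|u_j|-\Lambda a_{ji}|u_i|\big)\le\Lambda d.\qedhere
\]
\end{proof}

\begin{lemma}\label{oscillation}
We have $\osc_{B_\ell}u_i\le C\ell$.
\end{lemma}

\begin{proof}
Let $\omega(r)=r-r^2/8$, so that $\omega'\ge1/2$ on $[0,2]$ and $\omega''=-1/4$. Put $C_4=C_2(C_3+1)$, and fix a constant $K>\max\{2C_4+4,\ 1+\Lambda d+4N\}$. We claim that
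\[
\Psi(x,y):=|u_i(x)|-w(y)-K\omega(|x-y|)-|x|^2-|y|^2\le C_4\ell\qquad\text{on }\overline{B_1}\times\overline{B_1}.
\]
Let $(\bar x,\bar y)$ be a maximum point. We may assume $\Psi(\bar x,\bar y)>0$, and then $\bar x,\bar y\in B_1$.

\smallskip
\noindent\emph{Case 1: $w(\bar y)>0$.} If $\bar x\neq\bar y$, then \eqref{kato}, \eqref{mirror} and Lemma \ref{super} show that, near $z=0$,
\[
\Delta_z\big[\Psi(\bar x+z,\bar y+Rz)\big]\ge-1-\Lambda d+K-4N>0.
\]
This contradicts Lemma \ref{max}. So $\bar x=\bar y$, and $\Psi(\bar x,\bar y)\le|u_i(\bar x)|-w(\bar x)\le C_3\ell\le C_4\ell$.

\smallskip
\noindent\emph{Case 2: $w(\bar y)=0$.} Then $|u_i(\bar y)|\le C_3\ell$, and Lemma \ref{harnack} gives $w\le|u_i|\le C_4\ell$ in $\overline{B_\ell(\bar y)}$. If $|\bar x-\bar y|>\ell$, we can move $\bar y$ a distance $\ell$ towards $\bar x$ and obtain
\[
\Psi(\bar x,\bar y+\ell e)-\Psi(\bar x,\bar y)\ge-C_4\ell+\tfrac12K\ell-2\ell>0,
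\]
which is impossible. So $|\bar x-\bar y|\le\ell$, and $\Psi(\bar x,\bar y)\le|u_i(\bar x)|\le C_4\ell$.

\smallskip
This proves the claim. Since $w\le|u_i|$, it follows that
\[
|u_i(x)|-|u_i(y)|\le C_4\ell+2K\ell+2\ell^2\le C\ell\qquad\text{for }x,y\in B_\ell.
\]
If $u_i$ has no zero in $B_\ell$, it has constant sign there and the lemma follows. Otherwise we take $y$ to be a zero, and get $|u_i|\le C\ell$ in $B_\ell$.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{main}}

By Lemma \ref{poisson}(b) and Lemmas \ref{laplacian} and \ref{oscillation},
\[
|\nabla u_i(0)|\le C\Big(\frac1\ell\osc_{B_\ell}u_i+\ell\|\Delta u_i\|_{L^\infty(B_\ell)}\Big)\le C.
\]
This proves \eqref{grad}.

Now let $\{\mf u_\beta\}$ and $\Omega'$ be as in Theorem A. Choose $r>0$ such that the closed $2r$-neighbourhood of $\Omega'$ lies in $\Omega$. In either case of (H), the functions $f_{i,\beta}(x,\mf u_\beta(x))$ are bounded on this neighbourhood, uniformly in $\beta$. Since (G) implies \eqref{A}, estimate \eqref{grad} bounds $\nabla\mf u_\beta$ uniformly on the $r$-neighbourhood of $\Omega'$. We use this bound when $|x-y|<r$, and the $L^\infty$ bound otherwise, to get
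\[
|\mf u_\beta(x)-\mf u_\beta(y)|\le C\min\{|x-y|,1\}\le C|x-y|^\alpha\qquad\text{for }x,y\in\Omega',\ 0<\alpha\le1,
\]
with $C$ independent of $\beta$. \qed

\subsection{Uniform bounds at the boundary}

\begin{proof}[Proof of Corollary \ref{boundary}]
We omit the index $\beta$. Let $M$ bound all $|u_i|$ and $|f_i|$ in $D\cap\Omega$. Choose $\rho>0$ so small that the closed $6\rho$-neighbourhood of $\Omega'$ lies in $D$, and that each $x_0\in\partial\Omega$ with $\dist(x_0,\Omega')\le2\rho$ has an exterior tangent ball $B_\rho(q)$.

In the annulus $A=\{\rho<|y-q|<3\rho\}$, let $b\ge0$ be the radial solution of $\Delta b=-M$ that equals $0$ on the inner sphere and $M$ on the outer one. Kato's inequality gives $\Delta|u_i|\ge-M$, so $|u_i|\le b$ in $A\cap\Omega$ by the maximum principle. Hence
\[
|u_i(y)|\le C|y-x_0|\qquad\text{for }y\in\Omega\cap B_{2\rho}(x_0),
\]
with $C=C(N,M,\rho)$.

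Let $x\in\Omega$ satisfy $\dist(x,\Omega')<\rho$, and put $\delta=\dist(x,\partial\Omega)$. If $\delta\ge\rho$, we apply \eqref{grad} in $B_\rho(x)$. If $\delta<\rho$, we take for $x_0$ a nearest boundary point, so that $|u_i|\le2C\delta$ in $B_\delta(x)$ for all $i$, and apply \eqref{grad} in $B_\delta(x)$. In both cases $|\nabla\mf u(x)|$ is bounded independently of $x$ and $\beta$.

Thus, in the $\rho$-neighbourhood of $\Omega'$, the extension of $\mf u$ by zero is continuous and has uniformly bounded gradient wherever it is nonzero. It is therefore uniformly Lipschitz along segments in that neighbourhood, and we conclude as in the interior case.
\end{proof}

\section{Properties of the limit profiles}\label{sec:limit}

\begin{proof}[Proof of Corollary \ref{limit}]
By Theorem \ref{main}, a subsequence converges locally uniformly, and weakly in $H^1_\loc$, to a locally Lipschitz function $\mf u$. The rest is the standard argument of \cite{NTTV,STTZ}.

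Let $a_{ij}>0$. Testing Kato's inequality for $u_{i,\beta}$ with a cut-off function shows that $T_{ij}:=\beta|u_{i,\beta}|^p|u_{j,\beta}|^{p+1}$ is bounded in $L^1_\loc$. Hence $u_iu_j\equiv0$, and
\[
\beta|u_{i,\beta}u_{j,\beta}|^{p+1}\le\min\{|u_{i,\beta}|,|u_{j,\beta}|\}\,(T_{ij}+T_{ji})\to0\qquad\text{in }L^1_\loc.
\]
This is (1). It also follows that $\Delta u_{i,\beta}$ is bounded in $L^1_\loc$. So for $v_\beta=u_{i,\beta}-u_i$ and $\varphi\in\Ccal_c^\infty(\Omega)$,
\[
\int\varphi|\nabla v_\beta|^2=-\int v_\beta\big(\varphi\Delta u_{i,\beta}+\nabla\varphi\cdot\nabla u_{i,\beta}\big)-\int\varphi\nabla u_i\cdot\nabla v_\beta\to0,
\]
which is the strong convergence in $H^1_\loc$.

Finally, let $i,k\in I_h$, and let $B\subset\Omega$ be a closed ball on which $u_k$ does not vanish. Applying (1) to the pair $(k,j)$, we get $\beta|u_{j,\beta}|^{p+1}\to0$ in $L^1(B)$ for every $j\notin I_h$. The interaction term in the equation for $u_{i,\beta}$ therefore tends to zero in $L^1(B)$, and (2) follows.
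\end{proof}

\appendix

\section{Classical facts on the Laplacian}\label{app}

The first lemma collects standard properties of Poisson's equation, for which see \cite[Chapters 2--4 and 9]{GT}, together with Kato's inequality \cite{Ka}.

\begin{lemma}\label{poisson}
Let $v$ and its distributional Laplacian be locally bounded in an open set $D\subset\R^N$. Then $v\in\Ccal^1(D)\cap W^{2,q}_\loc(D)$ for all $q<\infty$. Moreover, for $B=B_r(x)\Subset D$:
\begin{itemize}
\item[(a)] $\big|v(x)-|B|^{-1}\int_Bv\big|\le r^2\|\Delta v\|_{L^\infty(B)}$;
\item[(b)] $|\nabla v(x)|\le C(N)\big(r^{-1}\osc_Bv+r\|\Delta v\|_{L^\infty(B)}\big)$;
\item[(c)] $\Delta|v|\ge\sgn(v)\,\Delta v$ in the sense of distributions in $D$.
\end{itemize}
\end{lemma}

The second lemma is the second derivative test, in a form that does not require $\Ccal^2$ regularity.

\begin{lemma}\label{max}
Let $G$ and $g$ be continuous near $z_0$, with $\Delta G\ge g$ in the sense of distributions. If $G$ has a local maximum at $z_0$, then $g(z_0)\le0$.
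\end{lemma}

\begin{proof}
Otherwise, for small $\varepsilon>0$, the function $G-\varepsilon|z-z_0|^2$ is subharmonic near $z_0$ and has a strict local maximum there. This contradicts the mean value inequality.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACF} H.~W. Alt, L.~A. Caffarelli and A.~Friedman, \emph{Variational problems with two phases and their free boundaries}, Trans. Amer. Math. Soc. 282 (1984), 431--461.

\bibitem{An} B.~Andrews, \emph{Moduli of continuity, isoperimetric profiles, and multi-point estimates in geometric heat equations}, Surveys in Differential Geometry 19, International Press, 2015, 1--47.

\bibitem{ATU} D.~J. Ara\'ujo, E.~V. Teixeira and J.~M. Urbano, \emph{On a two-phase free boundary problem ruled by the infinity Laplacian}, arXiv:1812.04782.

\bibitem{CJK} L.~A. Caffarelli, D.~Jerison and C.~E. Kenig, \emph{Some new monotonicity theorems with applications to free boundary problems}, Ann. of Math. 155 (2002), 369--404.

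\bibitem{CL} L.~A. Caffarelli and F.-H. Lin, \emph{Singularly perturbed elliptic systems and multi-valued harmonic functions with free boundaries}, J. Amer. Math. Soc. 21 (2008), 847--862.

\bibitem{CTV} M.~Conti, S.~Terracini and G.~Verzini, \emph{Asymptotic estimates for the spatial segregation of competitive systems}, Adv. Math. 195 (2005), 524--560.

\bibitem{DT} M.~Dias and H.~Tavares, \emph{Optimal uniform bounds for competing variational elliptic systems with variable coefficients}, arXiv:2302.08254.

\bibitem{FH} S.~Friedland and W.~K. Hayman, \emph{Eigenvalue inequalities for the Dirichlet problem on spheres and the growth of subharmonic functions}, Comment. Math. Helv. 51 (1976), 133--161.

\bibitem{Gi} L.~Giaretto, \emph{On elliptic systems with $k$-wise interactions in the strong competition regime: uniform H\"older bounds and properties of the limiting configurations}, arXiv:2603.10949.

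\bibitem{GT} D.~Gilbarg and N.~S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.

\bibitem{IL} H.~Ishii and P.-L. Lions, \emph{Viscosity solutions of fully nonlinear second-order elliptic partial differential equations}, J. Differential Equations 83 (1990), 26--78.

\bibitem{Ka} T.~Kato, \emph{Schr\"odinger operators with singular potentials}, Israel J. Math. 13 (1972), 135--148.

\bibitem{LR} T.~Lindvall and L.~C.~G. Rogers, \emph{Coupling of multidimensional diffusions by reflection}, Ann. Probab. 14 (1986), 860--872.

\bibitem{NTTV} B.~Noris, H.~Tavares, S.~Terracini and G.~Verzini, \emph{Uniform H\"older bounds for nonlinear Schr\"odinger systems with strong competition}, Comm. Pure Appl. Math. 63 (2010), 267--302.

\bibitem{STTZ} N.~Soave, H.~Tavares, S.~Terracini and A.~Zilio, \emph{H\"older bounds and regularity of emerging free boundaries for strongly competing Schr\"odinger equations with nontrivial grouping}, Nonlinear Anal. 138 (2016), 388--427; arXiv:1506.00800.

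\bibitem{ST} N.~Soave and S.~Terracini, \emph{On some singularly perturbed elliptic systems modeling partial segregation: uniform H\"older estimates and basic properties of the limits}, arXiv:2409.11976.

\bibitem{SZ1} N.~Soave and A.~Zilio, \emph{Uniform bounds for strongly competing systems: the optimal Lipschitz case}, Arch. Ration. Mech. Anal. 218 (2015), 647--697.

\bibitem{SZ2} N.~Soave and A.~Zilio, \emph{On phase separation in systems of coupled elliptic equations: asymptotic analysis and geometric aspects}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 34 (2017), 625--654.

\bibitem{TVY} H.~Tavares, G.~Verzini and J.~Yu, \emph{On the emergence of dead cores in elliptic systems with sublinear competitive interactions}, arXiv:2607.25943.

\bibitem{Wa} K.~Wang, \emph{On the De Giorgi type conjecture for an elliptic system modeling phase separation}, Comm. Partial Differential Equations 39 (2014), 696--739.

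\bibitem{WZ} K.~Wang and Z.~Zhang, \emph{Some new results in competing systems with many species}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 27 (2010), 739--761.

\bibitem{Zh} Zexin Zhang, \emph{Optimal uniform regularity and asymptotic behavior of solutions to Lotka--Volterra type systems with strong competition and asymmetric coefficients}, arXiv:2511.12401.

\end{thebibliography}

\end{document}
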